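\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\dt{\Delta t}
\def\one{\mathbf 1}
\def\ii{\mathrm i}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\tZ{\widetilde Z}
\def\ta{\widetilde a}
\def\tW{\widetilde W}
\def\sa{\mathsf a}
\def\sx{\mathsf x}
\def\sn{\mathsf n}
\def\sm{\mathsf m}
\def\se{\mathsf e}
\def\sc{\mathsf c}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Second-order convergence of ADI schemes for the Heston and Bates models with nonsmooth pay-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Modified Craig--Sneyd scheme, with an explicit two-step treatment of the jump integral, converges pointwise with order two for European options under the Heston and Bates models. The error constant is independent of the spatial mesh widths. No damping steps are used, the Feller condition is not needed, and neither stability of the scheme nor smoothness of the solution is assumed. If the correlation lies below an explicit bound, the time step and the mesh widths are unrelated. Every correlation in $(-1,1)$ is covered if the time step is at most a suitable multiple of the mesh width in the log-price, or if a tridiagonal filter is applied to the mixed derivative term. A spatial estimate then gives convergence to the exact option value.

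\medskip\noindent
{\it Keywords:}~ alternating direction implicit schemes, convergence, nonsmooth initial data, degenerate parabolic equations, Heston model, Bates model.
\end{abstract}

\section{Introduction}

In the Heston model \cite{Heston} the variance of an asset follows a square-root diffusion, and the Bates model \cite{Bates} adds jumps to the asset price. European option values then solve a two-dimensional partial integro-differential equation (PIDE). Its differential part contains a mixed derivative and degenerates at zero variance, and its initial function has a kink. Alternating direction implicit (ADI) schemes are a standard tool for such problems \cite{HF}, since they only require tridiagonal solves.

In 't Hout and Toivanen \cite{HT} adapted the Modified Craig--Sneyd (MCS) scheme \cite{HW09} to the Bates PIDE in three ways. They recommended the variant that treats the integral by the two-step Adams--Bashforth formula, with parameter $\theta=\frac13$. For put options they observed second-order convergence in the maximum norm, with an error constant that does not grow under spatial refinement. This was seen without damping steps, and also when the Feller condition $2\kappa\eta>\sigma^2$ fails. Their theory concerns a scalar test equation and does not prove these observations. The available results can be summarized as follows.

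The stability of ADI schemes with a mixed derivative has been studied extensively in the von Neumann sense \cite{CS,HM,HW07,HW09,Mishra}. This presupposes commuting matrices, which the Heston model does not provide. For the Heston equation itself, in 't Hout and Volders \cite{HVo} obtained stability bounds for the advection and diffusion parts of a semidiscretization.

In 't Hout and Wyns \cite{HWy} proved a second-order bound for the MCS scheme that is uniform in the mesh width. It is stated in the $\ell^2$-norm, and it assumes power-boundedness of the scheme, uniform bounds on four further matrices, and uniform smoothness of the semidiscrete solution up to $t=0$. Wyns \cite{Wyns} treated Dirac initial data for a model equation with constant coefficients, using Rannacher damping \cite{Rannacher} and Fourier analysis in the manner of Giles and Carter \cite{GC}.

For the Heston and Bates models, Briani, Caramellino and Terenzi \cite{BCT} proved order one in time for a hybrid tree/finite difference method with smooth pay-offs. Lombardo \cite{Lombardo} obtained convergence of that method, without a rate, for continuous pay-offs in the Heston model. The spatial error of Markov chain approximations, with time kept continuous, was studied in \cite{MYC,ZL}.

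In this paper we prove the behaviour observed in \cite{HT}, for the recommended time stepping scheme and a finite difference discretization described below. To our knowledge this is the first pointwise second-order convergence theorem for an ADI scheme applied to either model with its actual pay-off. The main difficulty is that ADI schemes hardly damp components that oscillate rapidly in both directions. Although the pay-off is independent of the variance, such components are created at once near zero variance. We show that they contribute only $O(\dt^2)$ to option values at positive variance.

Section~\ref{ModelSec} introduces the PIDE and its semidiscretization. Section~\ref{ADISec} formulates the time stepping scheme and states the two theorems. Their proofs are given in Section~\ref{ProofSec}, and Section~\ref{ConcSec} concludes.

\section{Bates model and its semidiscretization}\label{ModelSec}

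Let $\kappa,\eta,\sigma>0$, $r,\lambda\ge0$ and $|\rho|<1$. Let the jump factor $Y$ be log-normal and put $\mu=r-\lambda(\mathbb EY-1)$. The value $u(s,v,t)$ of a European put with strike $K$ and time to maturity $t\in(0,T]$ satisfies
\begin{equation}\label{PIDE}
\begin{split}
u_t={}&\tfrac12s^2vu_{ss}+\rho\sigma svu_{sv}+\tfrac12\sigma^2vu_{vv}+\mu su_s+\kappa(\eta-v)u_v\\
&-(r+\lambda)u+\lambda\,\mathbb E\,[u(sY,v,t)],
\end{split}
\end{equation}
with $u(s,v,0)=\max\{K-s,0\}$. The Heston model is the case $\lambda=0$.

In the $s$-direction we take the mesh $s_i=Ke^{ih}$, $i\in\mathbb Z$. Let $\delta_s$ and $\delta_{ss}$ be the three-point central formulas for the first and second derivative that are exact for quadratic polynomials in $s$. Let $(Ju)_i$ be the expected value at $s_iY$ of the piecewise linear interpolant of $u$. These are the formulas of \cite{HT}.

In the $v$-direction we allow a nonuniform mesh $0<v_0<v_1<\dots<v_m=V$. Write $\Delta_j=v_j-v_{j-1}$, $\Delta v=\max_j\Delta_j$ and $\beta_j=\kappa(\eta-v_j)$. We call the mesh {\it admissible} if $V\ge2\eta$, $\Delta v<\sigma^2/\kappa$ and
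\begin{equation}\label{adm}
\beta_0\Delta_1=\sigma^2v_0,\qquad \beta_j\Delta_{j+1}<\sigma^2v_j\quad(1\le j<m).
\end{equation}
The equality fixes the first point, $v_0=\kappa\eta\Delta_1/(\sigma^2+\kappa\Delta_1)$. The inequality is the usual cell P\'eclet condition. It holds if $v_j/\Delta_{j+1}$ is nondecreasing as long as $v_j<\eta$, for instance on equidistant meshes. Admissible meshes thus exist for all parameter values, and they satisfy $v_{j+1}\le(1+2\sigma^2/(\kappa\eta))v_j$.

Central differences for $\frac12\sigma^2vu_{vv}+\kappa(\eta-v)u_v$ give
\[
(Lu)_j=q_j^+(u_{j+1}-u_j)+q_j^-(u_{j-1}-u_j),
\]
where, for $1\le j<m$,
\[
q_j^+=\frac{\sigma^2v_j+\beta_j\Delta_j}{\Delta_{j+1}(\Delta_j+\Delta_{j+1})}>0,\qquad
q_j^-=\frac{\sigma^2v_j-\beta_j\Delta_{j+1}}{\Delta_j(\Delta_j+\Delta_{j+1})}>0.
\]
By \eqref{adm} the central formula at $v_0$ needs no exterior point: it reads $q_0^-=0$, $q_0^+=\beta_0/\Delta_1$. At $V$ we use the outflow formula $q_m^+=0$, $q_m^-=-\beta_m/\Delta_m$. Then, for all $j$,
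\begin{equation}\label{mom}
q_j^+\Delta_{j+1}-q_j^-\Delta_j=\beta_j,\qquad q_j^+\Delta_{j+1}^2+q_j^-\Delta_j^2\le\sigma^2v_j,
\end{equation}
with equality in the second relation if $j<m$. We approximate $\sigma^2vu_v$ by
\[
(Gu)_j=q_j^+\Delta_{j+1}(u_{j+1}-u_j)+q_j^-\Delta_j(u_j-u_{j-1}).
\]
For $j<m$ this is $\sigma^2v_j$ times a weighted mean of the adjacent difference quotients, so the mixed derivative has the usual nine-point stencil.

The semidiscrete system is $\dot U=AU$, where $A=A_0+A_1+A_2+A_J$ and
\begin{align*}
A_0&=(\rho/\sigma)\,s\delta_s\,G,& A_1&=\tfrac12vs^2\delta_{ss}+\mu s\delta_s-\tfrac12(r+\lambda),\\
A_J&=\lambda J,& A_2&=L-\tfrac12(r+\lambda).
\end{align*}
The vector $U(0)$ consists of the pay-off values. The value at $s=K$ may be changed by $O(h)$, which includes cell averaging. All equations are solved among grid functions that, for each $j$, are the sum of an affine function of $s_i$ and $\sqrt{s_i}$ times an $\ell^2$-sequence.

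This discretization differs from that of \cite{HT} in three respects. The $s$-mesh is geometric and is not truncated, the first and last rows in the $v$-direction are different, and so are the weights in the mixed derivative.

\section{Operator splitting method}\label{ADISec}

\subsection{The MCS scheme for PIDEs}

Let $\dt=T/N$, $\theta>0$, $\alpha=\frac12-\theta$ and $A_D=A_0+A_1+A_2$. Starting from $U_0=U(0)$, the third adaptation in \cite{HT} computes
\begin{equation}\label{MCS}
\left\{\begin{array}{l}
Y_0=U_{n-1}+\dt\,A_DU_{n-1}+\frac12\dt\,A_J(3U_{n-1}-U_{n-2}),\\[4pt]
Y_j=Y_{j-1}+\theta\dt\,A_j(Y_j-U_{n-1})\quad(j=1,2),\\[4pt]
\widetilde Y_0=Y_0+\dt\,(\theta A_0+\alpha A_D)(Y_2-U_{n-1}),\\[4pt]
\widetilde Y_j=\widetilde Y_{j-1}+\theta\dt\,A_j(\widetilde Y_j-U_{n-1})\quad(j=1,2),\\[4pt]
U_n=\widetilde Y_2.
\end{array}\right.
\end{equation}
The first step is the one used in \cite{HT}: set $U_{-1}=U_0$ and add $\frac12\dt\,A_J(Y_2-U_0)$ to $\widetilde Y_0$. For $\lambda=0$ this is the ordinary MCS scheme.

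We also consider a {\it filtered} scheme with parameter $\nu\ge0$. It is obtained by replacing $A_0$ throughout \eqref{MCS} by
\begin{equation}\label{filter}
(I-\nu\,\dt^2s^2\delta_{ss})^{-1}A_0 .
\end{equation}
This costs two more tridiagonal sweeps per step. The choice $\nu=0$ gives \eqref{MCS} itself.

\subsection{Convergence results}

Define
\begin{gather*}
\rho_\theta=\sqrt{a_\theta+c_\theta}-\sqrt{a_\theta-c_\theta}\,,\\
a_\theta=10\theta^2-3\theta+\tfrac12,\qquad c_\theta=\min\{3\theta-\tfrac12,\ 8\theta^2-3\theta+\tfrac12\}.
\end{gather*}
For example, $\rho_{1/3}=1-\frac13\sqrt2>0.528$, $\rho_{2/3}>0.906$ and $\rho_1=\sqrt{10}-\sqrt5>0.926$.

\begin{theorem}\label{main}
Let $\theta\ge\frac13$, $\theta\ne\frac12$. Fix the model parameters, $T$, $K$, and numbers $0<v_*\le\eta$ and $\bar V\ge2\eta$. There exist $c_0,\nu_0>0$ with the following property. Let $\nu\ge0$ be fixed and suppose that one of the following holds:
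\begin{itemize}
\item[(a)] $|\rho|<\rho_\theta$,
\item[(b)] $\dt\le c_0h$,
\item[(c)] $\nu\ge\nu_0$.
\end{itemize}
Then, for all sufficiently small $\dt$, $h$, $\Delta v$ and all admissible meshes with $V\le\bar V$,
\[
|U_{N,i,j}-U_{i,j}(T)|\le C\,(1+\sqrt{s_i}\,)\,\dt^2\qquad\text{whenever } i\in\mathbb Z,\ v_j\ge v_*.
\]
The constant $C$ and the three smallness thresholds depend only on the fixed quantities.
\end{theorem}

In cases (a) and (c) no relation between $\dt$ and the spatial mesh widths is required. In case (b) the $v$-mesh may still be arbitrarily fine. The Feller index $2\kappa\eta/\sigma^2$ and the jump intensity are arbitrary. For the recommended scheme ($\theta=\frac13$, $\nu=0$), the parameter sets I--III of \cite{HT} fall under (a), and set IV is covered by (b). With $\theta=\frac23$ or $\theta=1$ all four sets fall under (a).

The number
\[
r_\infty=1-\frac1\theta+\frac{\alpha}{\theta^2}
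\]
is the amplification factor of a component that is infinitely stiff in one direction only. Under the hypotheses of the theorem $|r_\infty|<1$. For the excluded value $\theta=\frac12$ one has $r_\infty=-1$, and for this value the experiments in \cite{HT} do show a need for damping.

\begin{theorem}\label{full}
In the situation of Theorem~\ref{main}, fix $v^*>v_*$ and $M>0$, and assume $|\Delta_{j+1}-\Delta_j|\le M(\Delta v)^2$ for $1\le j<m$. Then, whenever $v_*\le v_j\le v^*$,
\[
|U_{N,i,j}-u(s_i,v_j,T)|\le(1+\sqrt{s_i}\,)\left[C\dt^2+C'\left(h^2+(\Delta v)^2+e^{-cV}\right)\right],
\]
where $C',c>0$ are independent of $\dt$, of the meshes and of $\bar V$.
\end{theorem}

\section{Convergence analysis}\label{ProofSec}

We write $x\lesssim y$ for $x\le Cy$. The constants $C,c>0$ may change from line to line and depend only on the fixed quantities. The parameters $\dt,h,\Delta v$ are assumed small without further mention.

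\subsection{Reduction to Fourier modes}

Let $z=\frac12+\ii\xi$ with $|\xi|\le\pi/h$. On the grid function $(s_i/K)^z$ the operators $s^2\delta_{ss}$, $s\delta_s$ and $J$ act as multiplication by $-k^2$, $\ell$ and $\widehat J$, where
\[
k^2=\frac{\cosh(h/2)-\cos\xi h}{\sinh h\,\sinh(h/2)},\qquad \ell=1+\frac{\sinh((z-1)h)}{\sinh h},\qquad |\widehat J|\le\mathbb EY^{1/2}.
\]
The last bound follows from the concavity of $\sqrt s$. Here $k>0$ is comparable to $1+|\xi|$, and $k\lesssim1/h$. Direct calculation gives
\[
\re\ell=1-\frac{\cos\xi h}{2\cosh(h/2)},\qquad
k^2\cosh h-|\ell|^2=\frac{(\cosh(h/2)-\cos\xi h)^2}{\sinh^2h}\ge0.
\]
Hence $|\re\ell|\le\frac32$, $|\ell|\lesssim k$ and
\begin{equation}\label{gam}
|\rho|\,|\ell|\le\gamma k
\end{equation}
with a fixed $\gamma<1$, which can be taken as close to $|\rho|$ as we wish.

We have $\min\{s_i,K\}=K(s_i/K)^{1/2}e^{-|i|h/2}$. Summing a geometric series yields
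\begin{equation}\label{rep}
U_{i,j}(0)=K-\frac K{2\pi}\int_{-\pi/h}^{\pi/h}(s_i/K)^z\,\widehat\phi(\xi)\,d\xi,\qquad
\widehat\phi=\frac h{k^2\sinh h}+O(h^2)=O(k^{-2}).
\end{equation}
On the constant $K$ the scheme is a scalar, zero-stable, second-order recursion for $Ke^{-rt}$, with error $O(\dt^2)$. It remains to study each mode $\xi$ with the initial vector $\one=(1,\dots,1)\in\mathbb C^{m+1}$. From now on $A$, $A_j$ and $U_n$ refer to a single mode, and $v$, $\beta$ denote multiplication by $v_j$, $\beta_j$.

Put
\[
\tau=k\dt,\qquad D_1=\tfrac12\dt\,k^2v,\qquad D_2=-\dt\,L,\qquad w=\lambda\dt\,\widehat J.
\]
Note that $\dt\lesssim\tau$. The matrices $Z_j=\dt\,A_j$ are
\[
Z_0=\dt\,\frac{\rho\ell}\sigma\,G,\qquad Z_1=-D_1+\dt\left(\mu\ell-\frac{r+\lambda}2\right),\qquad Z_2=-D_2-\dt\,\frac{r+\lambda}2 .
\]
Let $Z=Z_0+Z_1+Z_2$, $\tZ=Z+w=\dt\,A$, and
\[
Q_j=I-\theta Z_j,\qquad P=Q_1Q_2,\qquad H=\theta Z_0+\alpha Z=\tfrac12Z-\theta(Z_1+Z_2).
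\]
Eliminating the stages from \eqref{MCS} gives $U_0=\one$ and
\begin{equation}\label{rec}
\begin{split}
U_1-U_0&=P^{-1}(P+H+\tfrac12w)P^{-1}\tZ U_0,\\
U_{n+1}-U_n&=P^{-1}(P+H)P^{-1}\left(ZU_n+\tfrac12w(3U_n-U_{n-1})\right)\quad(n\ge1).
\end{split}
\end{equation}
The filter \eqref{filter} merely replaces $\rho$ by $\rho/(1+\nu\tau^2)$. Until Section~\ref{EndSec} we take $\nu=0$, and all estimates will depend on $\rho$ only through \eqref{gam}.

\subsection{Estimates in the variance direction}

The matrix $L$ generates a birth--death chain. Define weights $\pi_j>0$ with sum one by $p_j:=\pi_jq_j^+=\pi_{j+1}q_{j+1}^-$, and set
\[
(u,u')=\sum_j\pi_ju_j\overline{u_j'},\qquad \cE(u)=-(Lu,u)=\sum_{j<m}p_j|u_{j+1}-u_j|^2,\qquad |u|_*=\max_{v_j\ge v_*}|u_j|.
\]
Let $\|\cdot\|$ be the norm of this inner product, in which $L$ is self-adjoint. With $F_j=p_j\Delta_{j+1}$ and $F_{-1}=F_m=0$, the relations \eqref{mom} become
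\begin{equation}\label{flux}
F_j-F_{j-1}=\pi_j\beta_j,\qquad F_j\Delta_{j+1}+F_{j-1}\Delta_j\le\sigma^2\pi_jv_j .
\end{equation}
In particular $\sum_j\pi_jv_j=\eta$.

\begin{lemma}\label{chain}
With constants independent of $\bar V$ there holds:
\begin{itemize}
\item[(a)] $\|v^{-1/2}Gu\|^2\le2\sigma^2\cE(u)$ and $G+G^*=-2\beta$.
\item[(b)] $\|u\|^2\lesssim\|\sqrt v\,u\|\,\big(\|\sqrt v\,u\|+\cE(u)^{1/2}\big)$.
\item[(c)] If $v_j\ge\frac14v_*$, then $F_j\gtrsim e^{-Cv_j}$ provided $j<m$, and in all cases
\[
|u_j|^2\lesssim e^{Cv_j}\|\sqrt v\,u\|\,\big(\|\sqrt v\,u\|+\cE(u)^{1/2}\big).
\]
\item[(d)] $\|v\one\|\lesssim1$ and $\pi_m\lesssim e^{-cV}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{mom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gpt}
|(Gu)_j|^2\le\sigma^2v_j\left(q_j^+|u_{j+1}-u_j|^2+q_j^-|u_j-u_{j-1}|^2\right),
\end{equation}
which gives the first claim. Next,
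\begin{equation}\label{Gform}
(Gu,u')=\sum_jF_j(u_{j+1}-u_j)\overline{(u_j'+u_{j+1}')}.
\end{equation}
Hence $(Gu,u')+(u,Gu')=2\sum_jF_j(u_{j+1}\overline{u_{j+1}'}-u_j\overline{u_j'})=-2(\beta u,u')$ by \eqref{flux}.

(b) We have $\kappa\eta\|u\|^2=\kappa\|\sqrt v\,u\|^2-\re(Gu,u)$. Now use (a).

(c) By \eqref{flux}, the maximum $F_{\max}$ of the $F_j$ is attained at the last $v_j\le\eta$, and it equals $\kappa\sum_j\pi_j(v_j-\eta)_+$. The points $v_j\ge2\eta$ therefore contribute at most $2F_{\max}/\kappa$ to $\sum_j\pi_jv_j=\eta$. The other points contribute at most $2F_{\max}(2\eta+\Delta v)/\sigma^2$, because equality holds in \eqref{flux} for $j<m$. Thus $F_{\max}\gtrsim1$. Further,
\begin{equation}\label{ratio}
\frac{F_j}{F_{j-1}}=\frac{\sigma^2v_j+\beta_j\Delta_j}{\sigma^2v_j-\beta_j\Delta_{j+1}}\qquad(1\le j<m),
\end{equation}
and the logarithm of this is $O(\Delta_j+\Delta_{j+1})$ for $v_j\ge\frac14v_*$. This proves the bound for $F_j$. Summation by parts gives
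\begin{align*}
F_j|u_j|^2&=\sum_{i\le j}\pi_i\beta_i|u_i|^2+\sum_{i<j}F_i\left(|u_{i+1}|^2-|u_i|^2\right)\\
&\le\kappa\eta\|u\|^2+\sqrt2\,\sigma\,\cE(u)^{1/2}\|\sqrt v\,u\|.
\end{align*}
With (b) this settles $j<m$. For $j=m$ use $\pi_m=F_{m-1}/|\beta_m|$.

(d) The function $v\one$ satisfies $\kappa\|(v-\eta)\one\|^2=\cE(v\one)\le\frac12\sigma^2\eta$. For $v_j\ge2\eta$ the ratio \eqref{ratio} is at most $\exp(-\kappa\Delta_j/(2\sigma^2))$. Since $F_{\max}\le\kappa\eta$, the bound for $\pi_m$ follows.
\end{proof}

\begin{lemma}\label{maxp}
Uniformly in $t>0$, there holds $|(I-tL)^{-1}f|_*\lesssim\max_{v_j\ge v_*/2}|f_j|+\|f\|$.
\end{lemma}

\begin{proof}
The matrix $(I-tL)^{-1}$ is nonnegative, has row sums one, and is a contraction in $\|\cdot\|$. It therefore suffices to consider $f\ge0$ supported in $v_j<\frac12v_*$. Then $u=(I-tL)^{-1}f\ge0$, and $(Lu)_j\ge0$ for $v_j\ge\frac12v_*$. As $p_j(u_j-u_{j+1})=\sum_{i>j}\pi_i(Lu)_i$, the vector $u$ is nonincreasing on that set. The points in $[\frac12v_*,v_*]$ have total weight $\gtrsim1$, by \eqref{flux} and Lemma~\ref{chain}(c). Hence $|u|_*\lesssim\|u\|\le\|f\|$.
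\end{proof}

Define the norms
\[
\|u\|_D^2=((D_1+D_2)u,u),\qquad \|u\|_+^2=\|u\|^2+(D_2u,u).
\]
Lemma~\ref{chain} and \eqref{gam} imply
\begin{gather}
\|D_1^{-1/2}Z_0u\|\le2\gamma\|D_2^{1/2}u\|,\qquad \tau\|u\|^2\lesssim\|u\|_D^2,\label{basic}\\
|u|_*\lesssim\tau^{-1/2}\|u\|_D,\qquad |u|_*\lesssim\dt^{-1/4}\|u\|_+.\label{sob}
\end{gather}
Let $Z^\circ=Z_0-D_1-D_2+\ii\dt\,\mu\im\ell$. It differs from $Z$ by a scalar of size $O(\dt)$. By \eqref{basic},
\begin{equation}\label{sector}
-\re(Z^\circ u,u)\ge(1-\gamma)\|u\|_D^2,\qquad |(Z^\circ u,u')|+\sum_{j=0}^2|(Z_ju,u')|\lesssim\|u\|_D\|u'\|_D .
\end{equation}

\begin{lemma}\label{semi}
Let $c_1>0$ be small enough and $C_0$ large enough. With constants independent of $\bar V$ there holds:
\begin{itemize}
\item[(a)] $|((\omega-\tZ)u,u)|\gtrsim|\omega|\,\|u\|^2+\|u\|_D^2$ whenever $\re\omega\ge C_0\dt-c_1(\tau+|\im\omega|)$.
\item[(b)] $\|\sqrt v\,e^{tA}f\|+\cE(e^{tA}f)^{1/2}\lesssim t^{-1/2}e^{-ckt}\|f\|$ for $0<t\le T$.
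\end{itemize}
\end{lemma}

\begin{proof}
For $\re\omega\ge0$, \eqref{basic} and \eqref{sector} give $|((\omega-Z^\circ)u,u)|\gtrsim(|\omega|+\tau)\|u\|^2+\|u\|_D^2$. This bound absorbs a change of $\omega$ by $c_1(\tau+|\im\omega|)$. It also absorbs the scalar $\tZ-Z^\circ=O(\dt)$, because $|\omega|+\tau\gtrsim C_0\dt$ in the stated region. This proves (a). Hence $\|(\omega-\tZ)^{-1}f\|_D\lesssim|\omega|^{-1/2}\|f\|$, and Laplace inversion along the boundary of the region gives (b).
\end{proof}

\subsection{Frequencies with $\tau\le\tau_0$}

In this range every $\gamma<1$ is allowed. We compare $P$ with a self-adjoint matrix and verify an operator inequality of the type used by Samarskii \cite{Samarskii}. Let
\begin{gather*}
\sc(u,u')=\tfrac14\tau^2\sum_jp_j(v_j+v_{j+1})(u_{j+1}-u_j)\overline{(u_{j+1}'-u_j')},\\
(P_0u,u')=(u,u')+\theta((D_1+D_2)u,u')+\theta^2\sc(u,u'),\qquad \|u\|_P^2=(P_0u,u).
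\end{gather*}
The discrete product rule and \eqref{Gform} give
\begin{equation}\label{prod}
(D_1D_2u,u')=\sc(u,u')+\tfrac14\tau^2(Gu,u').
\end{equation}

\begin{lemma}\label{low}
There exists $\tau_0\in(0,1]$ such that for $\tau\le\tau_0$ the matrix $B=P(P+H)^{-1}P$ is defined and there holds:
\begin{itemize}
\item[(a)] $\|P^{-1}f\|_P+\|(P+H)^{-1}f\|_P\lesssim\|f\|$ and $|(Bu,u')|\lesssim\|u\|_P\|u'\|_P$.
\item[(b)] $|(((\zeta-1)B-Z^\circ)u,u)|\gtrsim|\zeta-1|\,\|u\|_P^2+\|u\|_D^2$ whenever $|\zeta|\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof adjoints, operator inequalities and operator norms refer to the inner product $(P_0\,\cdot,\cdot)$. We have $Q_j=I+\theta D_j+O(\tau)$ with scalar remainders, and $\tau|(Gu,u')|\lesssim\|u\|_D\|u'\|_D$. So \eqref{prod} gives $P_0^{-1}P=I+O(\tau)$.

Let $\sa=\theta P_0^{-1}(D_1+D_2)$, so that $0\le\sa\le I$. Let $\sn$ be the self-adjoint part of $\theta P_0^{-1}Z_0$, and put $\sx=(\sa-\sn)/\theta$. By \eqref{basic} we have $|(Z_0u,u)|\le\gamma\|u\|_D^2$. By \eqref{Gpt} we have $\|Z_0u\|^2\le4\gamma^2\sc(u,u)$, whence $\theta|(Z_0u,u)|\le\gamma(\|u\|^2+\theta^2\sc(u,u))$. Therefore
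\begin{equation}\label{n}
\pm\sn\le\gamma\sa,\qquad \pm\sn\le\gamma(I-\sa).
\end{equation}
Since $\re(Gu,u)=-(\beta u,u)$ and $|\re\ell|\le\frac32$,
\begin{equation}\label{imag}
|\im(Z^\circ u,u)|\lesssim\tau\|u\|^2+\dt\,\cE(u)^{1/2}\|u\|\lesssim\sqrt\tau\,\|u\|_P^2 .
\end{equation}
It follows that $P_0^{-1}Z=-\sx+O(\sqrt\tau)$ and
\[
P_0^{-1}(P+H)=\sm+O(\sqrt\tau),\qquad \sm=I+\sa-\tfrac12\sx .
\]
From $\theta\ge\frac13$ and \eqref{n},
\[
2\theta\sm=2\theta(I-\sa)+(4\theta-1)\sa+\sn\ge(1-\gamma)\left(\tfrac23(I-\sa)+\tfrac13\sa\right)\ge\tfrac13(1-\gamma)I.
\]
For small $\tau$ this proves (a) and shows that $P_0^{-1}B=\sm^{-1}+O(\sqrt\tau)$.

Next, \eqref{n} gives $0\le\theta\sx\le I$ and $\sa\le\frac12(I+\theta\sx)$. Thus $\sx^{1/2}\sm\,\sx^{1/2}\le\varphi(\sx)$ with $\varphi(x)=\frac32x-\frac12(1-\theta)x^2$. Because $\theta\ne\frac12$,
\[
2-\varphi(x)=\tfrac12(x-2)^2+\tfrac12x(1-\theta x)\ge c>0\qquad(0\le x\le1/\theta).
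\]
Hence $\sm^{1/2}\sx\,\sm^{1/2}\le(2-c)I$, that is, $\sx\le(2-c)\sm^{-1}$.

Let $\|u\|_P=1$ and $x=-(Z^\circ u,u)/(Bu,u)$. The denominator lies within $O(\sqrt\tau)$ of a positive number comparable to one. By \eqref{sector}, \eqref{imag} and the last inequality, for small $\tau$,
\[
|\im x|\lesssim\re x,\qquad |\im x|\lesssim\sqrt\tau,\qquad \re x\le2-\tfrac12c,
\]
and $|x|$ is comparable to $\|u\|_D^2$. So $|1-x|^2=1-\re x\,(2-\re x)+(\im x)^2\le1-c'|x|$ if $\tau_0$ is small. For $|\zeta|\ge1$ this implies $|\zeta-1+x|\gtrsim|x|+|\zeta-1|$, which is (b).
\end{proof}

We next represent the solution by a contour integral, as is customary for nonsmooth data \cite{Thomee}. The treatment of the term $Ze$ in part (b) below is a version of Hundsdorfer's decomposition of the local error \cite{Hun92}, see also \cite{HWy}.

\begin{lemma}\label{lowerr}
For $\tau\le\tau_0$ there holds:
\begin{itemize}
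\item[(a)] If $k\ge\dt^{-2/3}$, then $|U_N|_*\lesssim\dt^2+\dt\,\tau^2$.
\item[(b)] If $k\le\dt^{-2/3}$, then $|U_N-e^{TA}\one|_*\lesssim\dt^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widehat U(\zeta)=\sum_{n\ge0}U_n\zeta^{-n-1}$. By \eqref{rec},
\begin{equation}\label{gen}
\cM\widehat U=B\one+\zeta^{-1}(f_0-\tfrac12w\one),
\end{equation}
where $\cM=(\zeta-1)B-Z-\frac12w(3-\zeta^{-1})$ and $f_0=\frac12wBP^{-2}\tZ\one$.

Since $\sc(u,u)\lesssim\tau^2\dt^{-1}\|u\|_D^2$, we obtain from \eqref{basic} that
\[
\|u\|_D^2\gtrsim g\|u\|_P^2,\qquad g=\min\{\tau,\ \dt/\tau^2\}\gtrsim\dt .
\]
Put $\zeta=e^\omega$. The perturbation argument of Lemma~\ref{semi}(a), applied to Lemma~\ref{low}(b), shows that $|(\cM u,u)|\gtrsim\|u\|_D^2$ in the region
\[
|\im\omega|\le\pi,\qquad \re\omega\ge C_0\dt-c_1(g+|\im\omega|),
\]
for small $c_1$ and large $C_0$. We may assume that $|\zeta|\ge\frac12(1+|r_\infty|)$ there. Let $\|f\|_-=\sup_u|(f,u)|/\|u\|_D$. Then \eqref{basic}--\eqref{sector} and Lemma~\ref{low}(a) give
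\begin{equation}\label{tools}
\begin{gathered}
|\cM^{-1}f|_*\lesssim\tau^{-1/2}\|f\|_-,\qquad \|f\|_-\lesssim\tau^{-1/2}\|f\|,\\
\|Hu\|_-\lesssim\|u\|_P,\qquad \|Bu\|_-\lesssim\dt^{-1/2}\|u\|_P,\qquad \|f_0\|_-\lesssim\dt^{1/2}\|P^{-1}\tZ\one\|.
\end{gathered}
\end{equation}
Let $\omega_0=C_0\dt-c_1g$ if this number has modulus at least $\dt$, and $\omega_0=\dt$ otherwise. Let $\Gamma$ be the path $\omega=\omega_0+\ii t-c_1|t|$, $|t|\le\pi$. On $\Gamma$ we have $\dt\lesssim|\omega|\lesssim\tau+|t|$, and
\begin{equation}\label{cont}
U_N=\frac1{2\pi\ii}\int_\Gamma e^{N\omega}\zeta\widehat U\,d\omega,\qquad |e^{N\omega}|\lesssim e^{-c_1N(g+|t|)}.
\end{equation}

(a) Since $Z_0\one=0$ and $D_2\one=0$, the vector
\[
f_1:=P\one+\theta Z\one=\one-\tfrac12\theta^2\dt(r+\lambda)Z_1\one
\]
satisfies $\|f_1\|\lesssim1$, and $(P+H)\one=\theta(1-r_\infty)P\one+(\alpha/\theta)f_1$. Multiplying this by $P(P+H)^{-1}$ gives
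\[
\theta\left[(r_\infty-1)B\one-Z\one\right]=-f_1+\frac\alpha\theta\left(f_1-H(P+H)^{-1}f_1\right).
\]
By \eqref{tools} the right-hand side is $O(\tau^{-1/2})$ in $\|\cdot\|_-$. The same bound therefore holds for $\cM\one-(\zeta-r_\infty)B\one$ on $\Gamma$. It also holds for $f_0$, as $Q_1^{-1}\tZ\one$ is bounded. Now \eqref{gen} and \eqref{tools} yield
\[
|\widehat U-(\zeta-r_\infty)^{-1}\one|_*\lesssim\tau^{-1}.
\]
In the present case $Ng=T/\tau^2$. So \eqref{cont} gives
\[
|U_N|_*\lesssim|r_\infty|^N+\dt\,\tau^{-1}e^{-c_1T/\tau^2}\lesssim\dt^2+\dt\,\tau^2 .
\]

(b) Now $Ng=kT$, so that powers of $k$ are harmless. Write $x\preceq y$ if $x\lesssim(k+|\omega|/\dt)^Cy$ on $\Gamma$. Let $y=(\omega-\tZ)^{-1}\tZ\one$. We have $\max_j|(\tZ\one)_j|\preceq\dt$. Lemma~\ref{semi}(a) then gives $\|y\|+\cE(y)^{1/2}\preceq1$, and so $\|Z_0y\|+\|Z_1y\|\preceq\dt$. From $\tZ y=\omega y-\tZ\one$ we also get $\|Z_2y\|\preceq\dt$, that is, $\|Ly\|\preceq1$.

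We use the identities
\begin{gather*}
B=I-\tfrac12Z+E,\qquad E=\theta^2Z_1Z_2+H(P+H)^{-1}H,\\
\cM=(\zeta-1)(I+E)-\tfrac12(\zeta+1)\tZ+\tfrac12w(\zeta-1)^2/\zeta .
\end{gather*}
By \eqref{gen}, $\zeta\widehat U=\frac\zeta{\zeta-1}(\one+\cM^{-1}\tZ\one)+\cM^{-1}f_0$. On the other hand, $(\omega-\tZ)^{-1}\one=(\one+y)/\omega$. Subtracting,
\begin{equation}\label{diff}
\zeta\widehat U-(\omega-\tZ)^{-1}\one=\left(\frac\zeta{\zeta-1}-\frac1\omega\right)\one+\cM^{-1}f,
\end{equation}
where
\begin{align*}
f={}&\left(\frac{\zeta\omega}{\zeta-1}-\frac{\zeta-1}\omega\right)y-\left(\frac\zeta{\zeta-1}-\frac{\zeta+1}{2\omega}\right)\tZ y\\
&-\frac{w(\zeta-1)^2}{2\zeta\omega}\,y-\frac{\zeta-1}\omega\,Ey+f_0 .
\end{align*}
The four scalar coefficients are $O(\omega^2)$, $O(\omega)$, $O(\dt\,\omega)$ and $O(1)$, respectively.

We claim that $|\cM^{-1}f|_*\preceq\dt$. By \eqref{tools}, every part of $f$ that is $\preceq\dt^{3/2}$ in $\|\cdot\|_-$ satisfies this bound. This covers the first three terms and $Z_1Z_2y$, which are $\preceq\dt^2$ in $\|\cdot\|$, and it covers $f_0$. What remains is
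\[
He=\theta Z_0e+\alpha Ze,\qquad e=(P+H)^{-1}Hy,\qquad \|e\|_P\preceq\dt .
\]
Since $G^*=-G-2\beta$, we have $\|Z_0e\|_-\preceq\dt^{1/2}\|e\|\preceq\dt^{3/2}$. Further,
\[
\cM^{-1}Ze=-e+\cM^{-1}\left[(\zeta-1)Be-\tfrac12w(3-\zeta^{-1})e\right],
\]
and the bracket is $\preceq\dt^{3/2}$ in $\|\cdot\|_-$. So the claim reduces to $|e|_*\preceq\dt$.

Let $S=I+(\theta-\alpha)D_2$, where $\theta-\alpha\ge\frac16$. We have
\[
P+H=I-(\theta-\alpha)(Z_1+Z_2)+\theta^2Z_1Z_2+\tfrac12Z_0 .
\]
By \eqref{basic} and \eqref{prod}, it follows that $|((P+H-S)u,u')|\preceq\dt^{1/2}\|u\|_+\|u'\|_+$. Hence $\|e-S^{-1}Hy\|_+\preceq\dt^{3/2}$, and by \eqref{sob} it suffices to bound $|S^{-1}Hy|_*$.

The identity $p_j(y_{j+1}-y_j)=\sum_{i\le j}\pi_i(Ly)_i$ gives $|y_{j+1}-y_j|/\Delta_{j+1}\le\|Ly\|/F_j$. With Lemma~\ref{chain}(c) we obtain $|y_j|+|(Gy)_j|\preceq1$ for $v_j\ge\frac12v_*$. Thus
\[
Hy=\theta Z_0y+\alpha\left((\omega-w)y-\tZ\one\right)
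\]
is $\preceq\dt$ at these points. Lemma~\ref{maxp} now gives $|S^{-1}Hy|_*\preceq\dt$, which proves the claim.

Finally, multiply \eqref{diff} by $e^{N\omega}/(2\pi\ii)$ and integrate over $\Gamma$. The left-hand side gives $U_N-e^{TA}\one$ up to the tails of the Laplace integral. By Lemma~\ref{semi}(a) and \eqref{sob} these tails are $O(\dt^{-1/2}e^{-cN})$ in $|\cdot|_*$. The first term on the right is analytic for $|\im\omega|\le\pi$. Moving the path to the segment that joins the endpoints of $\Gamma$ shows that it contributes $O(e^{-cN})$. By \eqref{cont} and the claim, the last term contributes $O(\dt^2k^Ce^{-c_1kT})=O(\dt^2)$.
\end{proof}

\subsection{Frequencies with $\tau\ge\tau_0$}

Here the commutator in \eqref{prod} is no longer small, and we assume that $\gamma<\rho_\theta$. As in the classical analysis of the Peaceman--Rachford method \cite{HV}, we work with $W_n=Q_2U_n$. Put
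\[
a=Q_1^{-1},\qquad b=Q_2^{-1},\qquad X_0=aZ_0b,\qquad X=aZb=\frac{2ab-a-b}\theta+X_0 .
\]
Then $W_0=(1+\frac12\theta\dt(r+\lambda))\one$, and \eqref{rec} becomes
\begin{equation}\label{Wrec}
\begin{split}
W_1&=W_0+(I+\alpha X+\theta X_0+\tfrac12w\,ab)(X+w\,ab)W_0,\\
W_{n+1}&=RW_n+\tfrac12w(I+\alpha X+\theta X_0)\,ab\,(3W_n-W_{n-1}),
\end{split}
\end{equation}
where $R=I+X+(\alpha X+\theta X_0)X$.

To confine the error to a layer of width $\dt$ at $v=0$, we conjugate with a weight, an idea going back to Combes and Thomas \cite{CT}. Let
\[
\Omega=\left(1+\frac v{\Lambda\dt}\right)^2 .
\]

\begin{lemma}\label{weighted}
If the constant $\Lambda$ is large enough, then $\Omega a\Omega^{-1}$, $\Omega X_0\Omega^{-1}$ and $\Omega R^n\Omega^{-1}$, $0\le n\le N$, are uniformly bounded in $\|\cdot\|$, and $\|\Omega b\Omega^{-1}f\|_+\lesssim\|f\|$.
\end{lemma}

\begin{proof}
{\it Step 1: conjugation.} Let $\varrho_j=\Omega_{j+1}/\Omega_j\ge1$. Since $v_{j+1}\lesssim v_j$, we have $\varrho_j-1\lesssim\Delta_{j+1}/(\Lambda\dt+v_j)$. So \eqref{flux} gives
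\begin{equation}\label{edge}
\dt\,p_j(\varrho_j-1)^2\lesssim\Lambda^{-1}\min\{\pi_j,\pi_{j+1}\}.
\end{equation}
With $\nabla u_j=u_{j+1}-u_j$, direct calculation shows that
\begin{align*}
((\Omega D_2\Omega^{-1}-D_2)u,u')&=\dt\sum_jp_j(\varrho_j-1)\left[\varrho_j^{-1}\nabla u_j\,\overline{u_j'}-u_j\overline{\nabla u_j'}-(1-\varrho_j^{-1})u_j\overline{u_j'}\right],\\
((\Omega G\Omega^{-1}-G)u)_j&=q_j^+\Delta_{j+1}(\varrho_j^{-1}-1)u_{j+1}-q_j^-\Delta_j(\varrho_{j-1}-1)u_{j-1}.
\end{align*}
For the rest of this proof, $Z_0,Z_2,Q_2,b,X_0,X,R$ denote the conjugated matrices. The matrices $Z_1$, $a$, $D_1$ and $D_2$ keep their meaning. Put $\epsilon=\Lambda^{-1/2}+\dt$. The Cauchy--Schwarz inequality, \eqref{mom} and \eqref{edge} give
\begin{equation}\label{conj}
|((Z_2+D_2)u,u')|\lesssim\epsilon\|u\|_+\|u'\|_+,\qquad \|D_1^{-1/2}Z_0u\|\le2\gamma\|D_2^{1/2}u\|+C\epsilon\|u\|,
\end{equation}
with constants independent of $\Lambda$. For small $\epsilon$ it follows that $\|bf\|_+\lesssim\|f\|$. Since $|a|\lesssim(1+D_1)^{-1}$, the matrices $a$, $X_0$ and $X$ are bounded.

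\smallskip
{\it Step 2: an energy identity.} For a given $W$ put $W'=RW$, $d=XW$ and $\delta=W'-W$, and define the pairs
\begin{equation}\label{pairs}
p=(W+\alpha d,\ \alpha d),\qquad q=(W+\tfrac12d,\ \tfrac12d),\qquad y=p+2\theta(\delta,\ \delta-d).
\end{equation}
Squared norms of pairs are summed over the two components. Expanding the squares gives
\begin{equation}\label{ident}
\|y\|^2-\|p\|^2=2\theta\left(\|W'\|^2-\|W\|^2\right)+\vartheta\|\delta-d\|^2,\qquad \vartheta=2\theta(4\theta-1).
\end{equation}
From $2\theta X=(2a-I)(2b-I)-I+2\theta X_0$ and $\delta-d=(\alpha X+\theta X_0)d$ we obtain, componentwise,
\[
y=(2a-I)(2b-I)p+2\theta X_0q .
\]
Let $x=\frac12(y+(2b-I)p)$. Then $Q_1x=(2b-I)p+\theta Z_0bq$, and therefore
\[
\|y\|^2-\|(2b-I)p\|^2=4\theta\re(Z_1x+Z_0bq,\,x).
\]
Put $\se(f)=4\theta\|D_2^{1/2}bf\|^2$. By \eqref{conj},
\[
\|f\|^2-\|(2b-I)f\|^2=-4\theta\re(Z_2bf,bf)=\se(f)+O(\epsilon)\|bf\|_+^2 .
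\]
In particular $\se(f)\le(1+C\epsilon)\|f\|^2$. Fix $\gamma_1\in(\gamma,\rho_\theta)$. The last two displays, \eqref{conj} and Young's inequality give
\begin{equation}\label{ener}
\|y\|^2-\|p\|^2+\se(p)-\gamma_1^2\se(q)+c\|D_1^{1/2}x\|^2\le C\epsilon\left(\|bW\|_+^2+\|bd\|_+^2\right)+C\dt\|W\|^2 .
\end{equation}

\smallskip
{\it Step 3: a modified norm.} For the moment let $W,d,\delta$ be independent real numbers, with $W'=W+\delta$ and $p,q,y$ as in \eqref{pairs}. Consider the quadratic form
\[
\Phi=\vartheta(\delta-d)^2+|p|^2-\gamma_1^2|q|^2 .
\]
The set $W'^2=W^2$ consists of the planes $\delta=0$ and $\delta=-2W$. On these planes $\Phi$ is a form in $(W,d)$, with respective determinants
\[
\tfrac14\gamma_1^4-a_\theta\gamma_1^2+(3\theta-\tfrac12)^2\qquad\text{and}\qquad \tfrac14\gamma_1^4-a_\theta\gamma_1^2+(8\theta^2-3\theta+\tfrac12)^2 .
\]
Both forms are positive definite for $\gamma_1=0$, and both determinants are positive for $0\le\gamma_1<\rho_\theta$. So both forms are positive definite.

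Finsler's lemma \cite{Finsler} states that if a real quadratic form $\Phi$ is positive at all nontrivial zeros of a real quadratic form $\Psi$, then $\Phi+\varsigma\Psi$ is positive definite for some real $\varsigma$. We apply it with $\Psi=W'^2-W^2$. By \eqref{ident},
\[
\Phi+\varsigma\Psi=|y|^2-\gamma_1^2|q|^2+(\varsigma-2\theta)\Psi .
\]
There is a nontrivial point with $y=0$, and there $\Psi\le0$ by \eqref{ident}. Hence $\varsigma<2\theta$. Consequently $\mathcal N(W)=2\theta\|W\|^2-\varsigma\,\se(W)$ is comparable to $\|W\|^2$ for small $\epsilon$.

The form $\Phi+\varsigma\Psi$ stays positive definite if $\vartheta$ is decreased slightly. The resulting inequality also holds for vectors, with each square replaced by $\se(\cdot)$. Combining it with \eqref{ident} and \eqref{ener} gives
\begin{equation}\label{diss}
\mathcal N(W')-\mathcal N(W)+c\,\mathcal R^2\le C\epsilon\left(\|bW\|_+^2+\|bd\|_+^2\right)+C\dt\|W\|^2,
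\end{equation}
where $\mathcal R^2=\|\delta-d\|^2+\|D_1^{1/2}x\|^2+\se(W)+\se(d)$.

\smallskip
{\it Step 4: absorbing the right-hand side.} Let $\chi=\min\{1,v/\dt\}$ and $\psi=1-\chi$. By \eqref{flux}, $\dt\,p_j|\psi_{j+1}-\psi_j|^2\le\sigma^2\pi_j\chi_j$. Hence $\dt\,\cE(\psi u)\lesssim\dt\,\cE(u)+(\chi u,u)$. Applying Lemma~\ref{chain}(b) to $\psi u$, we find
\begin{equation}\label{hardy}
\|u\|_+^2\lesssim(\chi u,u)+\|D_2^{1/2}u\|^2,\qquad \|\chi u\|_+\lesssim\|u\|_+ .
\end{equation}
Moreover $\chi\lesssim\min\{1,D_1\}$, because $D_1=\frac12\tau^2v/\dt$ and $\tau\ge\tau_0$.

The components of $x=bp+\frac12(y-p)$ satisfy
\[
x^{(2)}=\alpha\,bd+\theta(\delta-d),\qquad x^{(1)}-x^{(2)}=bW+\theta d .
\]
As $\alpha\ne0$, the first relation and \eqref{hardy} give $\|bd\|_+\lesssim\mathcal R$. For $u=bW$ the second relation gives
\[
(\chi u,u)=(\chi u,x^{(1)}-x^{(2)})-\theta(\chi u,Q_2bd)\lesssim\|u\|\,\mathcal R+\|\chi u\|_+\|bd\|_+\lesssim\|u\|_+\mathcal R .
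\]
By \eqref{hardy} again, $\|bW\|_+\lesssim\mathcal R$. For small $\epsilon$, \eqref{diss} therefore reduces to $\mathcal N(RW)\le(1+C\dt)\mathcal N(W)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{higherr}
If $\tau\ge\tau_0$ and $\gamma<\rho_\theta$, then $|U_N|_*\lesssim\dt^{7/4}$.
\end{lemma}

\begin{proof}
We return to the unconjugated matrices. Put $x=v/\dt$ and
\[
\ta=\left(1+\tfrac12\theta\tau^2(\Lambda'+x)\right)^{-1},\qquad b_0=\left(1+\tfrac12\theta\dt(r+\lambda)\right)^{-1},
\]
where $\Lambda'$ is a large constant. Let $\tW_n$ be the solution of \eqref{Wrec} with $\tW_0=W_0$ and with $a,b,X_0$ replaced by $\ta,b_0,0$. This recursion acts separately at each grid point, and $\tW_n=\Phi_n(\ta)$ for a polynomial $\Phi_n$. As $\ta\to0$ and $\dt\to0$, it tends to multiplication by $r_\infty$. So there is a fixed complex disc around $0$ on which $|\Phi_n|\lesssim\varrho^n$, where $\varrho=\frac12(1+|r_\infty|)<1$. Choose $\Lambda'$ such that $\ta$ lies in the concentric disc of half the radius.

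Let $f=\Phi(\ta)$, where $\Phi$ is any polynomial bounded by one on the larger disc. Cauchy's estimates give
\[
|\partial_v^jf|\lesssim\tau^{-2}\dt^{-j}(1+x)^{-j-1}\qquad(j=1,2).
\]
Also $|a|\lesssim(1+x)^{-1}$ and $|a-\ta|\lesssim\tau^2|a\ta|$. Taylor's formula, \eqref{mom} and $v_{j+1}\lesssim v_j$ then yield, at every grid point,
\[
|(a-\ta)f|+|D_2f|+|aZ_0f|\lesssim(1+x)^{-2}\lesssim\Omega^{-1}.
\]
Furthermore,
\[
(b-b_0)f=-\theta b_0\,bD_2f,\qquad X_0f=b_0\,aZ_0f-\theta b_0X_0D_2f .
\]
With Lemma~\ref{weighted} it follows that
\[
\|\Omega(a-\ta)f\|+\|\Omega(b-b_0)f\|+\|\Omega X_0f\|\lesssim1 .
\]

The matrices in \eqref{Wrec} are polynomials of fixed degree in $a,b,X_0$ with bounded coefficients. Replace these factors one at a time, starting from the right. The last estimate and Lemma~\ref{weighted} show that $\tW_n$ satisfies \eqref{Wrec} with a defect $f_n$ such that $\|\Omega f_n\|\lesssim\varrho^n$. Since $w=O(\dt)$, Lemma~\ref{weighted} and the discrete Gronwall inequality give $\|\Omega(W_N-\tW_N)\|\lesssim1$.

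Now $U_N=b_0\tW_N+e$ with $e=b(W_N-\tW_N-\theta b_0D_2\tW_N)$, so that $\|\Omega e\|_+\lesssim1$. For $v\ge v_*$ we have $\Omega\gtrsim\dt^{-2}$. By \eqref{sob}, $|U_N|_*\lesssim\varrho^N+\dt^2\dt^{-1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{EndSec}

Take $\tau_0$ from Lemma~\ref{low}. Since $k\lesssim1/h$, we can choose $c_0$ such that $\dt\le c_0h$ implies $\tau\le\tau_0$ for all modes. Choose $\nu_0$ such that $1/(1+\nu_0\tau_0^2)<\rho_\theta$. In each of the cases (a), (b), (c), every mode with $\tau>\tau_0$ then satisfies \eqref{gam} with a fixed $\gamma<\rho_\theta$, once $\rho$ is replaced by $\rho/(1+\nu\tau^2)$.

Let $A'$ be the matrix $A$ with this replacement. Duhamel's formula and Lemmas~\ref{chain} and \ref{semi}(b) give
\[
|e^{TA}\one-e^{TA'}\one|_*\lesssim\tau^2k\,e^{-ckT}\int_0^T(T-t)^{-1/2}t^{-1/2}\,dt\lesssim\dt^2 .
\]
For $k\ge\dt^{-2/3}$ the same lemmas give $|e^{TA}\one|_*\lesssim e^{-ckT}\lesssim\dt^2$. Together with Lemmas~\ref{lowerr} and \ref{higherr}, applied to $A'$, we obtain for all modes
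\[
|U_N-e^{TA}\one|_*\lesssim\dt^2+\dt\min\{1,k^2\dt^2\}.
\]
By \eqref{rep} the total error at $(s_i,v_j)$ is at most a constant times
\[
\dt^2+\sqrt{s_i}\int_{-\pi/h}^{\pi/h}k^{-2}\left(\dt^2+\dt\min\{1,k^2\dt^2\}\right)d\xi\lesssim(1+\sqrt{s_i}\,)\,\dt^2 .\qquad\qed
\]

The pay-off has entered only through \eqref{rep}, and on the function $s$ the scheme is again a scalar second-order recursion. Theorem~\ref{main} therefore also holds for calls, with $1+s_i$ in place of $1+\sqrt{s_i}$.

\subsection{Proof of Theorem~\ref{full}}

It remains to compare $U(T)$ with $u$. All constants in this proof are independent of $\bar V$. Let $\bar k^2=\xi^2+\frac14$. The characteristic function of the model \cite{Bates,Heston} and Lewis' formula \cite{Lewis} give
\[
u(s,v,t)=Ke^{-rt}-\frac K{2\pi}\int_{\mathbb R}(s/K)^z\,\bar k^{-2}g(v,t)\,d\xi,\qquad g=e^{\varphi(t)+\psi(t)v},
\]
where $\varphi(0)=\psi(0)=0$ and
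\[
\psi'=\tfrac12\sigma^2\psi^2+(\rho\sigma z-\kappa)\psi-\tfrac12\bar k^2,\qquad
\varphi'=\kappa\eta\psi+\mu z-r-\lambda+\lambda\,\mathbb EY^z .
\]
Completing the square in $\im\psi$ shows that $x=\re\psi$ satisfies
\[
x'\le\tfrac12\sigma^2x^2+(\tfrac12\rho\sigma-\kappa)x-\tfrac12(1-\rho^2)\bar k^2 .
\]
The right-hand side is at most $-\frac14(1-\rho^2)\bar k^2$ for $-c\bar k\le x\le0$. Hence $x(t)\le-c\min\{\bar k^2t,\bar k\}$. It follows that $|\psi|'\le C|\psi|+\frac12\bar k^2$ almost everywhere, so $|\psi|\lesssim\bar k^2$. Thus
\[
|\partial_v^jg|\lesssim\bar k^{2j}e^{-c\bar kt}\qquad(0\le j\le4,\ v\ge0,\ 0\le t\le T).
\]

Let $|\xi|\le\pi/h$. Taylor expansion and the error bound for linear interpolation give
\[
|k^2-\bar k^2|+|\ell-z|+|\widehat J-\mathbb EY^z|\lesssim h^2\bar k^4,\qquad |\widehat\phi-\bar k^{-2}|\lesssim h^2 .
\]
For $j<m$ the first two moments \eqref{mom} are exact, and the fourth is at most $\sigma^2v_j(\Delta v)^2$. The third moment is
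\[
q_j^+\Delta_{j+1}^3-q_j^-\Delta_j^3=(\Delta_{j+1}-\Delta_j)\sigma^2v_j+\Delta_j\Delta_{j+1}\beta_j
\]
for $1\le j<m$, and $\beta_0\Delta_1^2$ for $j=0$. It is therefore $O((1+v_j)(\Delta v)^2)$. So the defect $f=Ag-g_t$ of the sampled exact mode satisfies
\[
|f_j|\lesssim(1+v_j)(h^2+(\Delta v)^2)\,k^Ce^{-ckt}\quad(j<m),\qquad |f_m|\lesssim Vk^Ce^{-ckt}.
\]
By Lemma~\ref{chain}(d), $\|f\|\lesssim(h^2+(\Delta v)^2+e^{-cV})k^Ce^{-ckt}$. Duhamel's formula and Lemmas~\ref{chain}(c) and \ref{semi}(b) now give, for $v_*\le v_j\le v^*$,
\[
|(e^{TA}\one)_j-g(v_j,T)|\lesssim\left(h^2+(\Delta v)^2+e^{-cV}\right)k^Ce^{-ckT}.
\]
This is integrable in $\xi$. The difference $\widehat\phi-\bar k^{-2}$ and the frequencies $|\xi|>\pi/h$ contribute $O(h^2)$. Adding the bound of Theorem~\ref{main} completes the proof. \qed

\section{Conclusion}\label{ConcSec}

We have proved that the MCS scheme, with Adams--Bashforth treatment of the jumps, converges pointwise with order two for European options under the Heston and Bates models. The temporal error bound is uniform in the spatial mesh widths, holds for every Feller index and needs no damping steps. It includes the recommended value $\theta=\frac13$. The original scheme converges unconditionally if $|\rho|<\rho_\theta$, and for every $|\rho|<1$ if $\dt\le c_0h$. The filtered scheme converges unconditionally for every $|\rho|<1$.

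We have not decided whether the unfiltered scheme converges unconditionally when $\rho_\theta\le|\rho|<1$, and we have not computed the constants $c_0$ and $\nu_0$. Truncated or nongeometric meshes in the asset price, and error bounds that are uniform down to $v=0$, are also not covered.

\end{document}
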